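# The Onsager–Machlup Functional of the Two-Dimensional Yang–Mills Measure

Claude

*Autonomous unpublished manuscript*

# Abstract

The Yang–Mills measure on a surface is written formally as $Z^{-1}e^{-S(A)}\,\mathrm{D}A$, where $S$ is the Yang–Mills action and $\mathrm{D}A$ is a uniform measure on connections. No such uniform measure exists, and typical samples have infinite action. The action is known to govern the large deviations of the measure as the coupling vanishes. We show that it also gives the density at every fixed coupling, in the sense of Onsager and Machlup.

For every closed surface and every compact connected gauge group, we prove that the ratio of the probabilities of small balls around two finite-action configurations $a$ and $a'$ converges to $e^{S(a')-S(a)}$. The balls are those of a class of holonomy metrics that includes non-abelian versions of the Hölder and Besov norms of the curvature. We also obtain the asymptotics of each probability. Up to explicit factors, it is $e^{-S(a)}$ times the small-ball probability of a Gaussian white noise.

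# Notation

- $G$ is a compact connected Lie group of dimension $D$, with identity $1$. Its Lie algebra $\mathfrak g$ carries an $\mathrm{Ad}$-invariant inner product.
- $d_G$ and $\mathrm dg$ are the associated bi-invariant distance and volume. We put $|g|:=d_G(g,1)$, and $v(r)$ is the volume of a ball of radius $r$.
- $\kappa$ is one twelfth of the scalar curvature of $G$.
- $p_t$ and $q_t$ are the heat kernels of $\frac12\Delta$ on $G$ and on $\mathfrak g$.
- $j$ is the positive square root of the Jacobian of $\exp$ near $0$. It is smooth, even and $\mathrm{Ad}$-invariant, with $j(0)=1$.
- $r_0>0$ is a small radius, depending only on $G$, for which Appendix A applies.
- $\Sigma$ is a closed connected Riemannian surface with area measure $\sigma$. We put $T:=\sigma(\Sigma)$ and $t_n:=2^{-n}T$. The coupling constant is absorbed in $T$.
- $\mathcal T_n$ is the set of binary words of length $n$, and $\mathcal T:=\bigcup_{n\ge0}\mathcal T_n$. The root is $\varnothing$, and the children of $Q$ are $Q0$ and $Q1$.

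# Chapter 1. Introduction

This paper concerns the sense in which the Yang–Mills action is the density of the Yang–Mills measure. Section 1.1 reviews earlier work on small-ball densities and on the measure. Section 1.2 describes the problem and our solution.

## 1.1 A short survey of earlier work

### 1.1.1 Onsager–Machlup functionals

A function $S$ is an Onsager–Machlup functional of a measure $\mu$ on a metric space if

$$\lim_{\epsilon\downarrow0}\frac{\mu(\mathbb B_\epsilon(a))}{\mu(\mathbb B_\epsilon(a'))}=e^{S(a')-S(a)}\tag{1.1}$$

whenever $S(a)$ and $S(a')$ are finite. The definition needs no reference measure.

For a Gaussian measure, $S$ is half the squared Cameron–Martin norm (Bogachev, 1998, Sec. 4.7). For diffusions on manifolds, it was found by Takahashi and Watanabe (1981) and Fujita and Kotani (1982). The main task there is to control exponential moments of stochastic integrals conditioned on a small ball. Capitaine (2000) did this by conditioning on a radial process, and Lyons and Zeitouni (1999) did it for Hölder-type norms.

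Results for field theories are recent. Gasteratos and Selk (2025) obtained the action of the two-dimensional $\Phi^4$ measure using modified balls that also control Wick powers. Carfagnini and Wang (2024) obtained the Loewner energy from the SLE loop measure.

### 1.1.2 The Yang–Mills measure

The measure was constructed on the plane by Gross, King and Sengupta (1989) and Driver (1989), and on compact surfaces by Sengupta (1997) and Lévy (2003). It has since been realized on distributional connections (Chevyrev, 2019; Dang and Nohra, 2026a; Chhaibi et al., 2026). On the torus it is invariant for a Langevin dynamic (Chevyrev and Shen, 2023).

Lévy and Norris (2006) first related the measure to the action, by proving a large deviation principle as $T\downarrow0$. Dang and Nohra (2026b) study the same semiclassical regime for distributional connections. Such results do not compare the probabilities of two connections at a given $T$. To our knowledge, (1.1) has not been established for a non-abelian Yang–Mills measure on a closed surface.

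## 1.2 Aim and contributions

We prove (1.1) for the Yang–Mills measure, for every $\Sigma$, $G$ and $T$, together with the exact asymptotics of each ball (Theorem 3.1). The metric compares two connections through their holonomies around the cells of a dyadic decomposition of $\Sigma$. The limit depends neither on the decomposition nor on the admissible norm used to combine the cells.

The measure conditioned on a ball is not Gaussian, and the ball has no linear structure. Two observations deal with this:

- the sizes of all cell holonomies in a small ball have the same joint law as in a Gaussian model (Lemma 3.5), by the wrapping theorem of Dooley and Wildberger (1993);
- a braid move on neighboring cells preserves the conditioned measure and cancels the leading commutator term (Lemma 3.7).

## 1.3 Outline

Chapter 2 defines the measure, the action and the metrics. Chapter 3 states and proves the main theorem. Examples follow in Chapter 4 and conclusions in Chapter 5. Standard facts are gathered in Appendix A.

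# Chapter 2. Balls of connections

## 2.1 Lasso coordinates

**Assumption 2.1** (dyadic decomposition). *The graphs $\Gamma_0\subset\Gamma_1\subset\cdots$ on $\Sigma$ have piecewise smooth edges and the following properties.*

*a. $\Gamma_0$ has a single face, which is a disk.*

*b. The faces of $\Gamma_n$ are indexed by $\mathcal T_n$. The graph $\Gamma_{n+1}$ is obtained by cutting each face $Q$, along an arc $c_Q$, into faces $Q0$ and $Q1$ of equal area.*

*c. The faces of $\Gamma_n$ have diameter and perimeter $O(2^{-n/2})$.*

Such decompositions always exist. Cutting open a smooth triangulation presents $\Sigma$ as the image of a square under a piecewise smooth Lipschitz map. This map is injective on the interior, and its Jacobian is bounded above and below. Cut each rectangle across its longest side into two parts of equal $\sigma$-area. Each part receives at least a fixed fraction of that side, so the aspect ratios stay bounded and (c) holds.

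Fix a vertex $o$ of $\Gamma_0$. The edges outside a spanning tree of $\Gamma_0$ define $m=2-\chi(\Sigma)$ loops based at $o$. The boundary $\lambda_\varnothing$ of the single face is a word $w$ in these loops.

To each face we attach a *lasso* $\lambda_Q=\tau\,\partial Q\,\tau^{-1}$, where $\tau$ is a path from $o$. Given $\lambda_Q$, write $\partial Q=e_1e_2e_3$, where $c_Q$ has the same initial and final points as $e_2$, and put

$$\lambda_{Q0}:=\tau e_1(e_2c_Q^{-1})e_1^{-1}\tau^{-1},\qquad \lambda_{Q1}:=\tau(e_1c_Qe_3)\tau^{-1}.$$

Then $\lambda_Q=\lambda_{Q0}\lambda_{Q1}$. The $m$ loops and the lassos generate all based loops of the graphs. Bases of this kind are standard (Lévy, 2010).

We use the convention that holonomy is multiplicative. A *configuration* $h$ records the holonomies $\alpha(h)\in G^m$ of the $m$ loops and the holonomies $h_Q$ of the lassos. The configuration space is

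$$\Omega:=\big\{(\alpha,(h_Q)_{Q\in\mathcal T}) : h_\varnothing=w(\alpha),\ h_Q=h_{Q0}h_{Q1}\big\}.$$

A connection on any principal $G$-bundle, with a frame chosen at $o$, defines a point of $\Omega$. Gauge transformations that fix the frame leave this point unchanged.

Let $\Omega_n^g$ be the set of families $(h_Q)_{Q\in\mathcal T_{\le n}}$ with $h_\varnothing=g$ and $h_Q=h_{Q0}h_{Q1}$. On it define the *bridge measure*

$$\mathrm dP_n^g:=\prod_{Q\in\mathcal T_n}p_{t_n}(h_Q)\prod_{Q\in\mathcal T_{<n}}\mathrm dh_{Q0}.$$

The Yang–Mills measure $\mu$ on $\Omega$ has the level-$n$ marginals

$$Z^{-1}\,\mathrm d\alpha\;\mathrm dP_n^{w(\alpha)},\qquad Z:=\int_{G^m}p_T(w(\alpha))\,\mathrm d\alpha.\tag{2.1}$$

This is the Driver–Sengupta formula (Lévy, 2003) in lasso coordinates. That formula weights independent Haar edge variables by the product of the heat kernels of the face holonomies. Each $\lambda_{Q0}$ traverses the new arc $c_Q$ once and otherwise uses only older edges. Hence $\alpha$ and the $h_{Q0}$ are independent Haar variables before the weighting.

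## 2.2 The action

For $a\in\Omega$ put

$$S_n(a):=\sum_{Q\in\mathcal T_n}\frac{|a_Q|^2}{2t_n},\qquad S(a):=\lim_{n\to\infty}S_n(a)\in[0,\infty].$$

The sequence increases, because $|a_Q|^2\le2|a_{Q0}|^2+2|a_{Q1}|^2$. The $S_n$ are the discrete energies used by Lévy and Norris (2006).

**Lemma 2.2** (classical action). *If $a$ comes from a smooth connection with curvature $F$, then $S(a)=\frac12\int_\Sigma|F|^2\,\mathrm d\sigma$.*

*Proof.* Let $\ell:=2^{-n/2}$ and take $x_Q\in Q\in\mathcal T_n$. In the radial gauge centered at $x_Q$, the connection form $A$ is $O(\ell)$ on $Q$, so $\oint_{\partial Q}|A|=O(\ell^2)$. The logarithm of the holonomy is therefore $\pm\oint_{\partial Q}A+O(\ell^4)$. Stokes' theorem gives $|a_Q|=t_n|F(x_Q)|+O(\ell^3)$, uniformly in $Q$. Thus $S_n(a)$ differs by $O(\ell)$ from a Riemann sum of the integral. □

## 2.3 The metrics

Consider a functional $\|\cdot\|\colon[0,\infty)^{\mathcal T}\to[0,\infty]$. We write $\|x\|_n$ for its value after the entries of $x$ outside $\mathcal T_{\le n}$ are set to zero.

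**Assumption 2.3** (admissible norm).

*a. $\|\cdot\|$ is positively homogeneous, subadditive and nondecreasing in each entry, and $\|x\|=\sup_n\|x\|_n$.*

*b. It is invariant under permutations of each $\mathcal T_i$.*

*c. There is a positive summable sequence $(\omega_i)$ with $x_Q\le\omega_i\|x\|$ for all $Q\in\mathcal T_i$.*

*d. For some $s\in(0,\frac12)$, the family equal to $2^{-si}$ on $\mathcal T_i$ has finite norm.*

The basic example is the Hölder norm $\|x\|=\sup_i\max_{Q\in\mathcal T_i}2^{si}x_Q$. Besov norms are treated in Section 4.1.

Fix $0<\theta<(1-2s)/(3-2s)$ and define

$$\delta(h,a):=\big(d_G(h_Q,a_Q)\big)_{Q\in\mathcal T},\qquad d(h,a):=\max\Big\{\|\delta(h,a)\|,\ \max_{l\le m}d_G(\alpha_l(h),\alpha_l(a))^\theta\Big\}.$$

This is a metric on $\Omega$ with values in $[0,\infty]$. Its closed balls are denoted by $\mathbb B_\epsilon(a)$. The exponent $\theta$ makes the variation of $w(\alpha)$ over a ball negligible. On the sphere $m=0$, and $\theta$ plays no role.

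# Chapter 3. Small-ball asymptotics

Let $\xi$ be a standard $\mathfrak g$-valued white noise on $(\Sigma,\sigma)$. For $Q\in\mathcal T_i$ put $\xi_Q:=\xi(Q)-2^{-i}\xi(\Sigma)$, and define

$$\gamma(\epsilon):=\Pr\big(\|(|\xi_Q|)_Q\|\le\epsilon\big),\qquad M(\epsilon):=\frac{e^{\kappa T}\,v(\epsilon^{1/\theta})^m}{Z\,(2\pi T)^{D/2}}\;\gamma(\epsilon).$$

**Theorem 3.1** (Onsager–Machlup functional of the Yang–Mills measure). *Under Assumptions 2.1 and 2.3, we have $M(\epsilon)>0$ for all $\epsilon>0$, and every $a\in\Omega$ with $S(a)<\infty$ satisfies*

$$\lim_{\epsilon\downarrow0}\frac{\mu(\mathbb B_\epsilon(a))}{M(\epsilon)}=e^{-S(a)}.\tag{3.1}$$

*In particular, for any two smooth connections $A$ and $A'$, possibly on different bundles,*

$$\lim_{\epsilon\downarrow0}\frac{\mu(\mathbb B_\epsilon(A))}{\mu(\mathbb B_\epsilon(A'))}=\exp\Big(\frac12\int_\Sigma|F_{A'}|^2\,\mathrm d\sigma-\frac12\int_\Sigma|F_A|^2\,\mathrm d\sigma\Big).$$

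The proof is given in Section 3.4, after a sequence of lemmas. We work at a finite level $n$, let $n\to\infty$, and only then let $\epsilon\downarrow0$.

Throughout the chapter, $a$ is fixed with $S(a)<\infty$, and $n$ is large. We take $\epsilon\le1$ with $\epsilon\sup_i\omega_i\le r_0$, and $g=\exp z$ with $|z|\le\omega_0\epsilon$. Constants $C$ may depend on $a$ and on the data of Chapter 2, but not on $n$, $\epsilon$ or $z$. Put

$$\mathbb K_n:=\big\{k\in\Omega_n^g:\|(|k_Q|)_Q\|_n\le\epsilon\big\}.$$

On $\mathbb K_n$ the logarithms $X_Q:=\log k_Q$ are defined, and Assumption 2.3c gives

$$|X_Q|=|k_Q|\le\omega_i\epsilon\qquad(Q\in\mathcal T_i).\tag{3.2}$$

## 3.1 Moving the center of the ball

Define $l_\varnothing:=1$, $l_{Q0}:=l_Q$ and $l_{Q1}:=l_Qa_{Q0}$, and put

$$b_Q:=l_Qa_Ql_Q^{-1},\qquad k_Q:=l_Qh_Qa_Q^{-1}l_Q^{-1}.$$

**Lemma 3.2** (translation). *The map $h\mapsto k$ is a bijection from $\Omega_n^{ga_\varnothing}$ to $\Omega_n^g$ that preserves $\prod\mathrm dh_{Q0}$. Moreover,*

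$$|k_Q|=d_G(h_Q,a_Q),\qquad h_Q=l_Q^{-1}k_Qb_Ql_Q,\qquad b_Q=b_{Q1}b_{Q0}.$$

*Proof.* With $l=l_Q$, we have

$$k_{Q0}k_{Q1}=l\,h_{Q0}a_{Q0}^{-1}\cdot a_{Q0}h_{Q1}a_{Q1}^{-1}a_{Q0}^{-1}\,l^{-1}=k_Q.$$

Each coordinate $h_{Q0}$ is multiplied on the left and right by constants, which preserves $\mathrm dg$. The three identities follow by substitution and the bi-invariance of $d_G$. □

For $Q\in\mathcal T_n$ we have $|b_Q|^2\le2t_nS(a)$, so $Y_Q:=\log b_Q$ is defined when $n$ is large. Let $u_n\in L^2(\Sigma;\mathfrak g)$ equal $Y_Q/t_n$ on $Q$. Then $\|u_n\|_{L^2}^2=2S_n(a)$. Let $\Pi_i$ denote averaging over the faces of $\Gamma_i$.

**Lemma 3.3** (fine part of the curvature). *The numbers $\rho_i:=\sup_{n\ge i}\|u_n-\Pi_iu_n\|_{L^2}^2$ tend to zero as $i\to\infty$.*

*Proof.* Since $b_Q=b_{Q1}b_{Q0}$, estimate (A.1) gives $|Y_Q-Y_{Q0}-Y_{Q1}|\le C|Y_{Q0}||Y_{Q1}|$. Hence

$$\|\Pi_nu_{n+1}-u_n\|_{L^2}^2\le C\sum_{Q\in\mathcal T_n}\frac{|Y_{Q0}|^2|Y_{Q1}|^2}{t_n}\le Ct_n.$$

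Applying $\Pi_i$ and summing over levels gives $\|\Pi_iu_n-u_i\|_{L^2}\le C\sqrt{t_i}$ for all $n\ge i$. Therefore

$$\|u_n-\Pi_iu_n\|_{L^2}^2=\|u_n\|_{L^2}^2-\|\Pi_iu_n\|_{L^2}^2\le2S(a)-2S_i(a)+C\sqrt{t_i}.\qquad\square$$

**Lemma 3.4** (change of measure). *Let $\Lambda_n:=\sum_{Q\in\mathcal T_n}\langle X_Q,Y_Q\rangle/t_n$. As $n\to\infty$, uniformly in $\epsilon$ and $z$,*

$$P_n^{ga_\varnothing}\big(\|\delta(h,a)\|_n\le\epsilon\big)=e^{-S(a)+o(1)}\int_{\mathbb K_n}e^{-\Lambda_n}\,\mathrm dP_n^g.$$

*Proof.* The heat kernel is conjugation invariant. By Lemma 3.2, the left side is the integral over $\mathbb K_n$ of $\prod_{Q\in\mathcal T_n}p_{t_n}(k_Qb_Q)/p_{t_n}(k_Q)$ against $P_n^g$. Lemmas A.2 and A.3 give

$$\log\frac{p_t(e^Xe^Y)}{p_t(e^X)}=-\frac{\langle X,Y\rangle}{t}-\frac{|Y|^2}{2t}+O\Big(\frac{|X|^2|Y|^2}{t}+(|X|+|Y|)|Y|+t^2\Big).$$

Sum this over $Q\in\mathcal T_n$. The main terms give $-\Lambda_n-S_n(a)$. By (3.2) and the bounds

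$$\sum|Y_Q|^2\le2t_nS(a),\qquad\sum|Y_Q|\le\sqrt{2TS(a)},$$

the total error is $O(\omega_n^2+\omega_n+t_n)$. This tends to zero. □

## 3.2 Comparison with white noise

Let $N_n^z$ be the bridge measure of the additive group $\mathfrak g$, defined like $P_n^g$ with $q_t$ in place of $p_t$. It equals $q_T(z)$ times the law of the family

$$x_Q=\xi_Q+2^{-i}z\qquad(Q\in\mathcal T_i,\ i\le n).$$

Let $\mathbb A_n$ be the set of additive families $x$ with $x_\varnothing=z$ and $\|(|x_Q|)_Q\|_n\le\epsilon$. It is convex by Assumption 2.3a.

**Lemma 3.5** (linearization). *For every Borel function $f\ge0$,*

$$\int_{\mathbb K_n}f\big((|k_Q|)_Q\big)\,\mathrm dP_n^g=\frac{e^{\kappa T+O(t_n)}}{j(z)}\int_{\mathbb A_n}f\big((|x_Q|)_Q\big)\,\mathrm dN_n^z,$$

*where the error term is uniform in $f$, $\epsilon$ and $z$.*

*Proof.* On both sides all sizes are at most $r_0$. Replace each of the $2^n$ factors $p_{t_n}(e^X)$ by $e^{\kappa t_n}q_{t_n}(X)/j(X)$. By Lemma A.2, this changes the left side by a factor $e^{O(2^nt_n^2)}=e^{O(t_n)}$.

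We claim that the laws of the sizes, restricted to $[0,r_0]^{\mathcal T_{\le n}}$, now differ exactly by the factor $e^{\kappa T}/j(z)$. By the monotone class theorem, it suffices to test products $\prod_Qf_Q$ of bounded functions supported in $[0,r_0]$. Define

$$\phi_Q(X):=\begin{cases}f_Q(|X|)\,q_{t_n}(X),&Q\in\mathcal T_n,\\ f_Q(|X|)\,(\phi_{Q0}*\phi_{Q1})(X),&Q\in\mathcal T_{<n}.\end{cases}$$

The integral on $\mathfrak g$ is $\phi_\varnothing(z)$. The integral on $G$ is $\psi_\varnothing(g)$, where $\psi_Q$ is given by the same recursion with the modified kernel and convolution on $G$.

Each $\phi_Q$ is bounded, $\mathrm{Ad}$-invariant and supported in $\{|X|\le r_0\}$. Lemma A.1 and induction from the leaves give

$$\psi_Q(e^X)=e^{\kappa\sigma(Q)}\phi_Q(X)/j(X).$$

The case $Q=\varnothing$ is the claim. □

When $P_n^g(\mathbb K_n)>0$, let $\mathrm E$ denote expectation under $P_n^g$ conditioned on $\mathbb K_n$.

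**Lemma 3.6** (conditional Gaussian tails). *For all $i\le n$ and $Q\in\mathcal T_i$,*

$$\mathrm E\exp\big(|X_Q|^2/(8t_i)\big)\le C.$$

*Proof.* By Lemma 3.5, it suffices to prove the bound for $x_Q$ under $N_n^z$ conditioned on $\mathbb A_n$. This measure is invariant under the automorphisms of the tree, by Assumption 2.3b. The $x_Q$ of level $i$ sum to $z$, so each has mean $2^{-i}z$.

Before conditioning, $x_Q$ is Gaussian with covariance at most $t_i$ times the identity. Lemma A.4 therefore bounds the conditional expectation of $\exp(|x_Q-2^{-i}z|^2/(4t_i))$ by $2^{D/2}$. Finally,

$$\frac{|x_Q|^2}{8t_i}\le\frac{|x_Q-2^{-i}z|^2}{4t_i}+\frac{|z|^2}{4T}.\qquad\square$$

## 3.3 Conditional exponential moments

The variable $\Lambda_n$ depends on the directions of the $X_Q$, which Lemma 3.5 does not control. We control them by a martingale argument. For $Q\in\mathcal T_{<n}$ put

$$\Delta_Q:=X_{Q0}+X_{Q1}-X_Q,\qquad r_Q:=\max\{|X_{Q0}|,|X_{Q1}|\}.$$

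Order $\mathcal T_{<n}$ level by level. Let $\mathcal G_Q$ be the $\sigma$-algebra generated by $r_Q$ and by all $k_{R0},k_{R1}$ with $R$ preceding $Q$. These $\sigma$-algebras increase, and $X_Q$ is $\mathcal G_Q$-measurable.

The next lemma uses the braid invariance of Yang–Mills lassos (cf. Lévy, 2010; Gabriel, 2015), which survives the conditioning on $\mathbb K_n$.

**Lemma 3.7** (braid cancellation). *For all $Q\in\mathcal T_{<n}$,*

$$\mathrm E[X_{Q0}-X_{Q1}\mid\mathcal G_Q]=0,\qquad|\Delta_Q|\le Cr_Q^2,\qquad\big|\mathrm E[\Delta_Q\mid\mathcal G_Q]\big|\le Cr_Q^3.$$

*Proof.* Define $k'$ by changing only the strict descendants of $Q$:

$$k'_{Q0R}:=k_{Q1R},\qquad k'_{Q1R}:=k_Q^{-1}k_{Q0R}k_Q,$$

for all words $R$, including the empty word. Since $k_{Q1}k_Q^{-1}k_{Q0}=1$, we have $k'_{Q0}k'_{Q1}=k_Q$. Hence $k'\in\Omega_n^g$.

This map preserves $P_n^g$. Indeed, given all the unchanged variables, the measure of the descendants is $\mathrm dk_{Q0}$ times the bridge measures of the two subtrees. The map $k_{Q0}\mapsto k_{Q0}^{-1}k_Q$ preserves $\mathrm dg$, and conjugation carries a bridge measure to the bridge measure with conjugated root.

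The map permutes the sizes within each level, so it preserves $\mathbb K_n$. It also fixes the generators of $\mathcal G_Q$. The conditional means $\bar X_0$ and $\bar X_1$ of $X_{Q0}$ and $X_{Q1}$ therefore satisfy

$$\bar X_0=\bar X_1,\qquad\bar X_1=e^{-\operatorname{ad}X_Q}\bar X_0.$$

The first identity is the first assertion. Since $X_Q$ is small, the two together show that $\bar X_0$ lies in $\ker\operatorname{ad}X_Q$. So does $\mathrm E[\Delta_Q\mid\mathcal G_Q]=2\bar X_0-X_Q$.

By (A.1) and (A.2), $|\Delta_Q|\le Cr_Q^2$ and

$$\Delta_Q=-\tfrac12[X_{Q0},X_{Q1}]+O(r_Q^3)=\tfrac12[X_Q,X_{Q0}]+O(r_Q^3).$$

The last bracket is orthogonal to $\ker\operatorname{ad}X_Q$, because $\operatorname{ad}X_Q$ is skew. Taking the conditional expectation and projecting onto this kernel proves the last assertion. □

**Lemma 3.8** (conditional exponential moments). *For every $\eta>0$ there are $\epsilon_0>0$ and $n_0$ such that*

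$$e^{-\eta}\le\mathrm E\,e^{-\Lambda_n}\le e^{\eta}$$

*for all $\epsilon\le\epsilon_0$, all $n\ge n_0$, and all $z$ with $P_n^g(\mathbb K_n)>0$.*

*Proof.* The Cauchy–Schwarz inequality gives $\mathrm Ee^{-\Lambda_n}\,\mathrm Ee^{\Lambda_n}\ge1$. As in Ikeda and Watanabe (1981, Sec. VI.9), it therefore suffices to prove the upper bound for both signs.

*Step 1: decomposition.* Let $U_Q$ be the average of $u_n$ over $Q$, and put $V_Q:=\frac12(U_{Q0}-U_{Q1})$. Then

$$\langle X_{Q0},U_{Q0}\rangle+\langle X_{Q1},U_{Q1}\rangle=\langle X_Q,U_Q\rangle+\zeta_Q,$$

where

$$\zeta_Q:=\langle X_{Q0}-X_{Q1},V_Q\rangle+\langle\Delta_Q,U_Q\rangle.$$

Summing over the tree gives

$$\Lambda_n=\langle z,U_\varnothing\rangle+\sum_{Q\in\mathcal T_{<n}}\zeta_Q,\qquad|\langle z,U_\varnothing\rangle|\le C\epsilon.\tag{3.3}$$

Fix a large level $i_0<n$. The constants below do not depend on it. The $\Pi_i$ are nested orthogonal projections and $\|u_n\|_{L^2}^2\le2S(a)$. Hence, for each $i<n$,

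$$\sum_{Q\in\mathcal T_i}t_i\big(|U_Q|+|U_Q|^2+|V_Q|^2\big)\le C,\qquad\text{and}\qquad\sum_{i=i_0}^{n-1}\sum_{Q\in\mathcal T_i}t_i|V_Q|^2\le\rho_{i_0}.\tag{3.4}$$

*Step 2: reduction to sizes.* By Lemma 3.7,

$$|\zeta_Q|\le A_Q:=2r_Q|V_Q|+Cr_Q^2|U_Q|,\qquad\big|\mathrm E[\zeta_Q\mid\mathcal G_Q]\big|\le B_Q:=Cr_Q^3|U_Q|.$$

Both bounds are $\mathcal G_Q$-measurable. Hoeffding's lemma, applied conditionally, gives

$$\mathrm E\big[\exp(\pm2\zeta_Q-2A_Q^2-2B_Q)\,\big|\,\mathcal G_Q\big]\le1.$$

Each $\zeta_Q$ is measurable with respect to all later $\sigma$-algebras. With $H:=2\sum(A_Q^2+B_Q)$, successive conditioning gives $\mathrm E\exp(\pm2\sum\zeta_Q-H)\le1$. By the Cauchy–Schwarz inequality,

$$\mathrm E\exp\Big(\pm\sum\zeta_Q\Big)\le(\mathrm Ee^H)^{1/2}.\tag{3.5}$$

*Step 3: the moment of $H$.* We have

$$H\le C\sum_Q\big(r_Q^2|V_Q|^2+r_Q^4|U_Q|^2+r_Q^3|U_Q|\big),$$

and $r_Q\le\omega_{i+1}\epsilon$ for $Q\in\mathcal T_i$. By (3.4), the terms $r_Q^2|V_Q|^2$ of the levels below $i_0$ sum to at most $C\epsilon^2/t_{i_0}$. Thus

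$$H\le\frac{C\epsilon^2}{t_{i_0}}+\sum_Qw_Q\frac{r_Q^2}{\sigma(Q)},$$

where, for $Q\in\mathcal T_i$,

$$w_Q:=Ct_i\big(\mathbf 1_{i\ge i_0}|V_Q|^2+\epsilon^2\omega_{i+1}^2|U_Q|^2+\epsilon\,\omega_{i+1}|U_Q|\big).$$

These weights are deterministic. By (3.4) and the summability of $(\omega_i)$, their sum $W$ is at most $C(\rho_{i_0}+\epsilon)$.

Lemma 3.6, applied to the two children of $Q$, gives $\mathrm E\exp(r_Q^2/(4\sigma(Q)))\le C$. If $W\le\frac14$, Hölder's inequality yields

$$\mathrm E\exp\Big(\sum_Qw_Q\frac{r_Q^2}{\sigma(Q)}\Big)\le\prod_Q\Big(\mathrm E\exp\frac{r_Q^2}{4\sigma(Q)}\Big)^{4w_Q}\le C^{4W}.$$

Together with (3.3) and (3.5), this gives

$$\log\mathrm Ee^{\pm\Lambda_n}\le C\big(\rho_{i_0}+\epsilon+\epsilon^2/t_{i_0}\big).$$

Choose $i_0$ large using Lemma 3.3, and then choose $\epsilon_0$ small. □

## 3.4 Proof of the main theorem

It remains to integrate over the holonomies $\alpha$. For this we need a continuity property of $\gamma$.

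**Lemma 3.9** (Gaussian small balls). *The function $\gamma$ is positive. For each fixed $K$,*

$$\lim_{\epsilon\downarrow0}\frac{\gamma(\epsilon\pm K\epsilon^{1/\theta})}{\gamma(\epsilon)}=1.$$

*Proof.* For $Q\in\mathcal T_i$ put $y_Q:=\frac12(\xi_{Q0}-\xi_{Q1})$. These vectors are independent and Gaussian, with covariance $t_i/4$ times the identity. We have $\xi_\varnothing=0$, and the values of $\xi$ at the children of $Q$ are $\frac12\xi_Q\pm y_Q$.

Suppose $|y_Q|\le c\epsilon2^{-si}$ for all $i$ and all $Q\in\mathcal T_i$. Summing a geometric series gives $|\xi_Q|\le5c\epsilon2^{-si}$. For small $c$, Assumption 2.3d then places $\xi$ in the ball of radius $\epsilon$. Thus, for a standard Gaussian vector $y$ and some $c'>0$,

$$\gamma(\epsilon)\ge\prod_{i\ge0}\Pr\big(|y|\le c'\epsilon2^{(1/2-s)i}\big)^{2^i}.$$

Let $i_1$ be the first index with $c'\epsilon2^{(1/2-s)i_1}\ge1$. For small $\epsilon$,

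$$-\log\gamma(\epsilon)\le C\sum_{i<i_1}2^i(i_1-i)+C\sum_{i\ge i_1}2^i\exp\big(-\tfrac14\,4^{(1/2-s)(i-i_1)}\big)\le C2^{i_1}\le C\epsilon^{-2/(1-2s)}.$$

The function $\log\gamma$ is nondecreasing. It is also concave, by Prékopa's theorem at each finite level and passage to the limit. Its slope on $[3\epsilon/4,\infty)$ is therefore at most

$$4|\log\gamma(\epsilon/2)|/\epsilon\le C\epsilon^{-(3-2s)/(1-2s)}.$$

The lemma follows because $1/\theta>(3-2s)/(1-2s)$. □

*Proof of Theorem 3.1.* Let $\mathbb H_\epsilon$ be the set of $\alpha\in G^m$ whose coordinates are within $\epsilon^{1/\theta}$ of those of $\alpha(a)$. Its volume is $v(\epsilon^{1/\theta})^m$. By (2.1), Assumption 2.3a and dominated convergence,

$$\mu(\mathbb B_\epsilon(a))=\frac1Z\int_{\mathbb H_\epsilon}\lim_{n\to\infty}P_n^{w(\alpha)}\big(\|\delta(h,a)\|_n\le\epsilon\big)\,\mathrm d\alpha.\tag{3.6}$$

For $\alpha\in\mathbb H_\epsilon$, write $w(\alpha)=e^za_\varnothing$. Since $a_\varnothing=w(\alpha(a))$, we have $|z|\le C\epsilon^{1/\theta}$. This is at most $\omega_0\epsilon$ for small $\epsilon$.

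The family equal to $2^{-i}$ on $\mathcal T_i$ has finite norm. The description of $N_n^z$ in Section 3.2 therefore gives

$$q_T(z)\,\gamma(\epsilon-C|z|)\le\lim_{n\to\infty}N_n^z(\mathbb A_n)\le q_T(z)\,\gamma(\epsilon+C|z|).\tag{3.7}$$

In particular, $P_n^g(\mathbb K_n)>0$ for small $\epsilon$, by Lemmas 3.5 and 3.9.

Fix $\eta>0$. Apply Lemmas 3.4 and 3.8, and Lemma 3.5 with $f=1$. For small $\epsilon$, the integrand of (3.6) lies within a factor $e^{\pm\eta}$ of

$$e^{-S(a)}\,\frac{e^{\kappa T}}{j(z)}\,\lim_{n\to\infty}N_n^z(\mathbb A_n).$$

By (3.7) and Lemma 3.9, this quantity is

$$(1+o(1))\,e^{-S(a)}e^{\kappa T}(2\pi T)^{-D/2}\gamma(\epsilon)$$

as $\epsilon\downarrow0$, uniformly over $\mathbb H_\epsilon$. Integrating and letting $\eta\downarrow0$ proves (3.1). The statement for smooth connections follows from Lemma 2.2. □

# Chapter 4. Example applications

## 4.1 Besov balls

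Let $2<p\le\infty$, $1\le q\le\infty$ and $1/p<\beta<1/2$. Put

$$\|x\|:=\Big\|\Big(2^{\beta i}\Big(2^{-i}\sum_{Q\in\mathcal T_i}x_Q^p\Big)^{1/p}\Big)_{i\ge0}\Big\|_{\ell^q},$$

with a maximum over $Q$ when $p=\infty$. Assumption 2.3 holds with $\omega_i=2^{-(\beta-1/p)i}$ and any $s\in(\beta,\frac12)$.

For nearby abelian connections, the entries of $\delta(A,A')$ are the numbers $|\int_Q(F_A-F_{A'})|$. The distance is then a dyadic $B^{2\beta-2}_{p,q}$ norm of the difference of the curvatures. The theorem thus reaches arbitrarily close to $-1$, the regularity of white noise on a surface.

## 4.2 Monopoles on the sphere

Let $\Sigma$ be a sphere and let $X\in\mathfrak g$ satisfy $\exp X=1$. The associated circle subgroup and the Hopf bundle give a connection of constant curvature $X/T$. By Theorem 3.1, the probability of a small ball around it, divided by that of the ball around the flat connection, converges to

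$$\exp\big(-|X|^2/(2T)\big).$$

This holds at every $T$, whether or not the connection is a stable critical point. No fluctuation determinant appears.

## 4.3 Most probable configurations under observation

Suppose finitely many holonomies in $\Gamma_n$ are measured with noise, with a continuous positive likelihood $L$. The oscillation of $L$ on $\mathbb B_\epsilon(a)$ vanishes with $\epsilon$. The posterior therefore has Onsager–Machlup functional $S-\log L$.

Its minimum over finite-action configurations is attained and equals the minimum of $S_n-\log L$ over the compact space of level-$n$ data. Indeed, $S\ge S_n$, and any level-$n$ data extend with $S=S_n$. To build the extension, repeatedly set $a_{Q0}=a_{Q1}=\exp(X/2)$, where $X$ is a shortest logarithm of $a_Q$.

# Chapter 5. Conclusions

## 5.1 Summary

For the metrics of Chapter 2, the formal density $e^{-S}$ gives the exact relative probabilities of small balls at every coupling. The curvature of the gauge group contributes the factor $e^{\kappa T}$, which does not depend on the center. Its coefficient $1/12$ is the one found for diffusions by Takahashi and Watanabe (1981).

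## 5.2 Future work

Three questions are not covered by the theorem.

- We expect the limit (3.1) to be zero when $S(a)=\infty$, but we have not proved this.
- We keep a frame at one point. Dividing also by the global action of $G$ replaces a ball by the union of its conjugates, which may add a factor depending on the orbit.
- Like any Onsager–Machlup theorem, ours is relative to a class of metrics. Metrics built from all line segments, such as that of Chevyrev (2019), lack the tree symmetry used in Lemma 3.7.

# Appendix A. Collected results

We take $r_0$ so small that $\exp$ is a diffeomorphism on the ball of radius $4r_0$, and that $\operatorname{ad}X$ has operator norm less than $2\pi$ on that ball.

## A.1 Compact Lie groups

**Lemma A.1** (wrapping; Dooley and Wildberger, 1993, Thm. 2). *For a function $\phi$ supported in $\{|X|\le2r_0\}$, put $\Phi\phi(e^X):=\phi(X)/j(X)$ on that ball and $\Phi\phi:=0$ elsewhere on $G$. If $\phi_0,\phi_1$ are bounded, measurable, $\mathrm{Ad}$-invariant and supported in $\{|X|\le r_0\}$, then*

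$$\Phi\phi_0*_G\Phi\phi_1=\Phi(\phi_0*_{\mathfrak g}\phi_1).$$

The cited theorem is an identity of distributions. Here both sides are continuous, so it holds at every point.

**Lemma A.2** (heat kernel). *Uniformly for $|X|\le2r_0$, as $t\downarrow0$,*

$$p_t(e^X)=e^{\kappa t}\,\frac{q_t(X)}{j(X)}\,\big(1+O(t^2)\big).$$

This is the local form of the classical formula for the heat kernel of a compact Lie group; see Maher (2012) and the references there. The main term solves the heat equation exactly near the identity, and the error is in fact exponentially small.

**Lemma A.3** (products of exponentials). *For $|X|,|Y|\le r_0$ and $L:=\log(e^Xe^Y)$,*

$$|L-X-Y|\le C|X||Y|,\tag{A.1}$$

$$\big|L-X-Y-\tfrac12[X,Y]\big|\le C(|X|+|Y|)^3,\tag{A.2}$$

$$\big||L|^2-|X+Y|^2\big|\le C|X|^2|Y|^2,\tag{A.3}$$

$$|\log j(L)-\log j(X)|\le C(|X|+|Y|)|Y|.\tag{A.4}$$

*Proof.* The first two bounds follow from the Baker–Campbell–Hausdorff formula.

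By the Gauss lemma, the gradient of $|g|^2$ at $e^X$ is $2X$ in both the left and the right trivialization. Hence the smooth function $|L|^2-|X+Y|^2$ vanishes together with its first derivatives on $\{X=0\}$ and on $\{Y=0\}$. Taylor's formula in each variable gives (A.3).

Finally, $|L-X|\le C|Y|$ and the gradient of $\log j$ vanishes at $0$, which gives (A.4). □

## A.2 Gaussian measures

Prékopa's theorem (1973) states that the marginals of a log-concave function on $\mathbb R^N$ are log-concave. We use the following well-known consequence.

**Lemma A.4** (conditioning on a convex set). *Let $y$ be a standard Gaussian vector in $\mathbb R^N$ conditioned on a convex set $\mathbb A$ of positive measure. Let $x$ be an affine function of $y$, with values in $\mathbb R^D$, whose linear part has operator norm at most $\sqrt t$. Then*

$$\mathrm E\exp\big(|x-\mathrm Ex|^2/(4t)\big)\le2^{D/2}.$$

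*Proof.* Up to an additive constant, $\log\mathrm Ee^{\langle b,y\rangle}-|b|^2/2$ equals $\log\int_{\mathbb A}e^{-|y-b|^2/2}\,\mathrm dy$. By Prékopa's theorem this is concave in $b$, so it lies below its tangent at $0$. Hence

$$\mathrm Ee^{\langle c,\,x-\mathrm Ex\rangle}\le e^{t|c|^2/2}\qquad(c\in\mathbb R^D).$$

Integrate in $c$ against the centered Gaussian law whose covariance is $1/(2t)$ times the identity. □
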